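\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfr}{{\bf r}}

\title{Weak continuous output coupling removes the limit on the size of an attractive Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that continuous output coupling can hold any number of attractively interacting atoms in a stable condensate in a given harmonic trap. The model is the three-dimensional Gross-Pitaevskii equation with a static sink and a stimulated pump fed by a broad thermal cloud. From the pattern functions of optical tomography we construct arbitrarily weak sinks that single out the trap mode with $n$ nodal planes per axis, where $n$ is arbitrarily large. For a loss rate of order $\eps\omega_0$ we prove that a steady state exists, and is exponentially stable under the full nonlinear evolution, for all atom numbers $N\le c\,\eps n^{2/3}d/|a|$. Here $\omega_0$ is the trap frequency, $d$ the oscillator length, $a$ the scattering length and $c$ an absolute constant. With a uniform pump the state can be grown from a small seed.
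\end{abstract}

\pacs{03.75.Pp, 03.75.Kk, 05.30.Jp}
\maketitle

A continuous atom laser is a trapped condensate that gains atoms from a reservoir while losing them to an output beam. For a negative scattering length $a$ its size appears to be severely limited, because the ground state in an isotropic trap collapses above $N_c\simeq0.575\,d/|a|$ atoms, where $d$ is the oscillator length \cite{critical}. Can the gain and loss themselves lift this limit? Hutchinson \cite{hutchinson} found that the flow towards a localised sink stiffens the breathing mode of a $^7$Li condensate, from $1.428\,\omega_0$ to $1.464\,\omega_0$. That calculation used 1150 atoms, fewer than $N_c=1241$, and left open whether output coupling can take a condensate past $N_c$. Here we prove that it can, by an arbitrarily large factor and at an arbitrarily small loss rate.

Several other routes past collapse have been studied. Vortex states hold more atoms but are prone to splitting \cite{vortex}, and fragmented metastable states exist above $N_c$ \cite{fragment}. Driving a quadrupole mode raises the limit several times in variational simulations \cite{drive}. Nonlinear loss can arrest collapse in pumped systems \cite{nonlinear}, and steady states of a weakly pumped equation with nonlinear damping have been constructed rigorously \cite{him}. We use mode selection by patterned loss, an idea familiar from optical lasers \cite{dfb}. In condensate simulations it has been used to damp excitations \cite{kneer} and to select low excited modes and dark solitons \cite{select}. What we add is a sink whose selectivity does not deteriorate with the mode number, and a stability estimate that improves with it. To our knowledge, stable steady states of unbounded atom number have not previously been obtained in this model.

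We measure lengths in $d=\sqrt{\hbar/M\omega_0}$, rates in $\omega_0$ and energies in $\hbar\omega_0$, and normalise the condensate wave function to one. The time-dependent equation of Ref.~\cite{hutchinson} then reads
\begin{equation}
\partial_t\psi=-i(H_0-\rho-\kappa P)\psi+\tfrac12(\Gamma P-\gamma)\psi,
\qquad \Gamma=\langle\gamma\rangle/\langle P\rangle .\tag{1}
\end{equation}
Here $H_0=\frac12(-\nabla^2+r^2)$, $\rho=\lambda|\psi|^2$ and $\lambda=4\pi N|a|/d$. Angular brackets denote averages with weight $|\psi|^2$, and $\gamma(\bfr)\ge0$ is the sink. The noncondensate density $\tilde n=\tilde n_0P$ supplies both the pump $\Gamma P$ and the mean field $2g\tilde n=-\kappa P$. The choice of $\Gamma$ keeps $N$ constant.

We treat the cloud as a reservoir that responds locally to the condensate. Thus $P=P(\bfr,\rho)$ is a smooth function with bounded derivatives, with $0\le P\le2$, $|\partial_\rho P|\le1$ and $P_0\equiv P(\bfr,0)\le1$. Let $h_m$ be the normalised Hermite functions, and put
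\[
\phi_0=h_n(x_1)h_n(x_2)h_n(x_3),\qquad E_n=3n+\tfrac32,\qquad R=\sqrt{2n+1}.
\]
For small numbers $\eps$ and $\eta$, we ask that the cloud be dilute and broader than $\phi_0$:
\begin{equation}
0\le\kappa\le\eta\eps n^{-1/3},\qquad
\int(1-P_0)\phi_0^2\,d^3r\le\eta^2,\qquad
P_0\ge\tfrac12\ \text{ on }[-7R,7R]^3.\tag{2}
\end{equation}
A uniform pump, $P\equiv1$, qualifies for every $n$, since $\kappa$ then affects only the overall phase and may be set to zero. So does the self-consistent classical Hartree-Fock cloud
\[
P=\exp\{-[\tfrac12r^2-2\rho-\kappa(P-1)]/T\}
\]
when its temperature $T$ is high and $\tilde n_0$ is small. In this example we take the solution with $P\le2$ and cut off its dependence on $\rho$ smoothly above $T/8$. The solutions found below have $\rho\le{\rm const}\times\lambda n^{3/2}$ by Sobolev's inequality, so for large $T$ they never reach the cutoff.

We write $\|\cdot\|$ and $\|\cdot\|_6$ for the $L^2$ and $L^6$ norms. On the domain $X$ of $H_0$ we use
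\[
\|\xi\|_X=\|\xi\|+\|(H_0-E_n)\xi\|,\qquad
D(\psi,\psi')=\min_\vartheta\|\psi-e^{i\vartheta}\psi'\|_X .
\]
Our main result is the following.

\emph{There are absolute constants $\eta>0$ and $C$ with this property. If $0<\eps\le\eta$, $n\ge\eta^{-3}$ and (2) holds, then there is a smooth static sink with $0\le\gamma\le200\eps$ such that, for every $\lambda$ in the range}
\begin{equation}
0\le\lambda\le\eta\eps n^{2/3},\tag{3}
\end{equation}
\emph{Eq.~(1) has a steady state $e^{-i\mu t}\psi_\lambda$. Every normalised initial state with $D(\psi(0),\psi_\lambda)\le\eta n^{-1/3}$ evolves for all $t>0$ and satisfies}
\begin{equation}
D(\psi(t),\psi_\lambda)\le Ce^{-\eps t/8}\,D(\psi(0),\psi_\lambda).\tag{4}
\end{equation}

No symmetry is imposed on the perturbations. Given the trap, the scattering length and a ceiling on the loss rate, any $N$ satisfies (3) once $n$ is large enough.

The proof has three parts. We first construct the sink, then analyse the linear laser, and finally restore the interactions. Throughout, $C$ and $O(\cdot)$ involve constants independent of $n$, $\eps$, $\eta$ and $\lambda$, and $\eta$ is reduced finitely many times. Besides standard perturbation and local existence theory we use two published estimates \cite{strichartz}. They are the endpoint Strichartz inequality in three dimensions and the $L^6$ bound for one-dimensional Hermite functions:
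\begin{equation}
\int_0^1\|e^{-itH_0}\xi\|_6^2\,dt\le C\|\xi\|^2,\qquad
\|h_m\|_6\le C(1+m)^{-1/9}.\tag{5}
\end{equation}
Setting $\xi(t)=e^{-it(H_0-E_n)}\xi$ in the identity $\xi=\int_0^1[\xi(t)-(1-t)\dot\xi(t)]\,dt$, we obtain from the first of these
\begin{equation}
\|\xi\|_Y\equiv\|\xi\|+\|\xi\|_6\le C\|\xi\|_X .\tag{6}
\end{equation}

We begin with the sink. Put $Q=R^2-x^2$ and $u=h_n$, so that $u''+Qu=0$. Let $v$ be the solution of opposite parity with $uv'-u'v=2$, and define
\[
y=uv,\qquad f=y'=2+2u'v .
\]
The even function $f$ is the diagonal pattern function of homodyne tomography \cite{pattern}, where it extracts the population of the $n$th oscillator level from position measurements. We need two properties:
\begin{equation}
\int f\,h_m^2\,dx=\delta_{mn},\qquad |f|\le10\quad\text{for every }n.\tag{7}
\end{equation}
The first is the known tomographic identity, and the boundedness of pattern functions is also familiar. We derive both, because uniformity in $n$ is essential here.

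For large $x$ we have $q\equiv-u'/u\sim x$ and $y=u^2({\rm const}+2\int^xu^{-2})$. L'H\^opital's rule gives $qy\to1$. Hence $f=2-2qy\to0$ and $u'v'=q^2y-2q=O(x)$ at fixed $n$, so the boundary terms below vanish. For $m=n$, put $J=\int u^2u'v$. Integration by parts gives $\int fu^2=-2J$, while $f=2+2u'v$ gives $\int fu^2=2+2J$. The integral therefore equals one. For $h=h_m$ with $m\ne n$, the differential equations give
\[
\frac{d}{dx}\big[(uh'-u'h)(vh'-v'h)\big]=2(n-m)\big[y\,(h^2)'-fh^2\big].
\]
Integrating, we find $\int fh^2=0$.

To bound $f$, put $z=u'v'+Qy$. Then $z(0)=0$ by parity, and direct calculation gives
\begin{equation}
z'=-2xy,\qquad f'=2z-4Qy,\qquad f^2=4+4y(z-Qy).\tag{8}
\end{equation}
On $0\le x<R$ define $\sigma=z/\sqrt Q$ and the increasing function $b=x/(2Q^{3/2})$. Equation (8) implies $f^2\le4+\sigma^2$ and $\sigma'=bf'$. Let $x_*$ be the point where $b=1/4$, and let $f_*$ be the maximum of $|f|$ on $[0,x_*]$. Integration by parts gives $|\sigma|\le2bf_*\le f_*/2$ on this interval. Hence $f_*^2\le16/3$ and $\sigma^2\le4/3$ there.

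On $[x_*,R]$ we use $e_u=u'^2+Qu^2$ and $e_v=v'^2+Qv^2$, which are nonincreasing. With a star denoting values at $x_*$, we have
\[
e_{u*}e_{v*}=z_*^2+4Q_*\le\tfrac{16}{3}Q_*,\qquad
R-x_*\le\frac{Q_*}{2x_*}=Q_*^{-1/2}.
\]
It follows that $|u'|\le\sqrt{e_{u*}}$ and $|u|\le2\sqrt{e_{u*}/Q_*}$ on this interval, and likewise for $v$. Thus $|f|\le16/\sqrt3<10$. Finally, at any extremum of $f$ with $x>R$, Eq.~(8) gives $f^2=4+4Qy^2\le4$, and $f\to0$ at infinity. This proves (7).

Choose a smooth even function $0\le S\le1$ that vanishes for $|x|\le6R$ and equals one for $|x|\ge7R$. Set
\[
w=f-30S,\qquad w_m=\int wh_m^2\,dx.
\]
Since $\int x^2h_n^2=R^2/2$, we have $\int Sh_n^2\le1/72$. Consequently
\begin{equation}
\tfrac7{12}\le w_n\le1,\qquad -30\le w_m\le0\quad(m\ne n).\tag{9}
\end{equation}
The gain profile $w$ thus favours level $n$ over every other level by a margin independent of $n$.

We turn to the linear laser, starting with one axis. Let $H_1=\frac12(-\partial_x^2+x^2)$ and $L=-iH_1+\eps w/2$. The levels of $H_1$ have unit spacing and $|w|\le40$, so perturbation theory applies uniformly in $n$. It gives a simple eigenvalue
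\[
\nu=-i(n+\tfrac12)+\tfrac12\eps w_n+O(\eps^2),
\]
a normalised eigenfunction $\phi_1=h_n+O(\eps)$ in $L^2$, and a spectral projection $\Pi=|h_n\rangle\langle h_n|+O(\eps)$ in operator norm. Over one trap period the Dyson series gives
\[
e^{2\pi L}=-\Big[1+\pi\eps\sum_mw_m|h_m\rangle\langle h_m|+O(\eps^2)\Big].
\]
If $\Pi\xi=0$, then $|\langle h_n|\xi\rangle|\le C\eps\|\xi\|$, and (9) yields $\|e^{2\pi L}\xi\|\le(1+C\eps^2)\|\xi\|$. The kernel of $\Pi$ is invariant, so this bound can be iterated. Since ${\rm Re}\,\nu\ge7\eps/24-C\eps^2$, we obtain
\begin{equation}
\|e^{t(L-\nu)}(1-\Pi)\|\le Ce^{-\eps t/4}.\tag{10}
\end{equation}

The eigenfunction is also dilute. Its equation shows that $\|(H_1-n-\frac12)\phi_1\|\le C\eps$. Expanding it in Hermite functions and using (5) with the Cauchy-Schwarz inequality, we find
\begin{equation}
\|\phi_1\|_6^2\le C\sum_m\frac{(1+m)^{-2/9}}{1+(m-n)^2}\le Cn^{-2/9}.\tag{11}
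\end{equation}

In three dimensions we define the net gain and the sink by
\begin{equation}
W=\eps\sum_{j=1}^3w(x_j)-6\,{\rm Re}\,\nu,\qquad
\gamma=\Gamma_0P_0-W,\qquad\Gamma_0=60\eps .\tag{12}
\end{equation}
Inside the cube in (2) we have $W\le30\eps\le\Gamma_0P_0$. Outside it at least one $w(x_j)$ is at most $-20$, so $W<0$. Hence $\gamma\ge0$. Also $\gamma\le200\eps$, because $w\ge-40$ and ${\rm Re}\,\nu\le\eps$. The sink does not depend on $N$.

Put $\mu_0=-3\,{\rm Im}\,\nu=E_n+O(\eps^2)$ and
\[
A=-i(H_0-\mu_0)+\tfrac12W,\qquad
\phi=\phi_1(x_1)\phi_1(x_2)\phi_1(x_3),\qquad\delta=n^{-1/3}\le\eta .
\]
The operator $A$ is the sum of three commuting copies of $L-\nu$, and $\|\xi\|+\|A\xi\|$ is equivalent to $\|\xi\|_X$ with absolute constants. We have $A\phi=0$, and therefore $\int W|\phi|^2=0$. Moreover $\|\phi-\phi_0\|_X\le C\eps$, and $\|\phi\|_6\le C\delta$ by (11).

Write $(\Pi\otimes\Pi\otimes\Pi)\xi=\ell(\xi)\phi$. The linear functional $\ell$ satisfies $|\ell(\xi)|\le C\|\xi\|$, $\ell(\phi)=1$ and $\ell(A\xi)=0$. The complementary projection is a sum of three tensor products, each containing a factor $1-\Pi$. Thus (10) gives the first of the estimates
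\begin{equation}
\|e^{tA}\xi\|\le Ce^{-\eps t/4}\|\xi\|,\qquad
\int_0^\infty e^{3\eps t/8}\|e^{tA}\xi\|_Y^2\,dt\le\frac C\eps\|\xi\|^2
\qquad\text{if }\ell(\xi)=0.\tag{13}
\end{equation}
For the second, Duhamel's formula with the bounded perturbation $W/2$ extends the Strichartz inequality in (5) to $e^{tA}$. We apply it on each interval $[j,j+1]$ and sum over $j$, using the first estimate.

These bounds survive a small perturbation. Suppose that $\zeta(t)\in X$ solves
\[
\dot\zeta=A\zeta+g_1+g_2,\qquad
\ell(\zeta)=\ell(g_1)=\ell(g_2)=0,\qquad
\|g_2\|\le C\eta\eps\|\zeta\|_Y
\]
on a finite time interval starting at zero. We claim that, for $\beta=0$ and for $\beta=\eps/8$,
\begin{equation}
e^{\beta t}\|\zeta(t)\|\le CI,\qquad
I\equiv\|\zeta(0)\|+\int e^{\beta s}\|g_1(s)\|\,ds .\tag{14}
\end{equation}
To see this, let $Z^2=\eps\int e^{2\beta t}\|\zeta\|_Y^2\,dt$ and use Duhamel's formula. By (13) and Minkowski's inequality, the initial value and $g_1$ contribute at most $CI$ to $Z$. For $g_2$, the Cauchy-Schwarz inequality gives
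\[
e^{2\beta t}\Big\|\int_0^te^{(t-s)A}g_2(s)\,ds\Big\|_Y^2
\le\frac8\eps\int_0^te^{3\eps(t-s)/8}\big\|e^{(t-s)A}e^{\beta s}g_2(s)\big\|_Y^2\,ds .
\]
Integrating over $t$ and using (13), we see that $g_2$ contributes at most $C\eta Z$. Hence $Z\le CI$ for small $\eta$. The first estimate in (13) and Cauchy-Schwarz then give $e^{\beta t}\|\zeta\|\le CI+C\eta Z$, which proves (14).

We now restore the interactions. With the sink (12),
\[
\Gamma P-\gamma=W+\Gamma_0(P-P_0)+(\Gamma-\Gamma_0)P,\qquad
\Gamma-\Gamma_0=-\frac{\langle W+\Gamma_0(P-P_0)\rangle}{\langle P\rangle}.
\]
The space $X$ consists of the $H^2$ functions with $r^2\psi\in L^2$. It is an algebra of bounded functions, so the terms of (1) not contained in $A$ are locally Lipschitz on $X$ wherever $\langle P\rangle>0$. There is therefore a unique local solution, continuous in $X$ and continuously differentiable in $L^2$. It continues as long as its $X$ norm stays bounded and $\langle P\rangle$ stays away from zero \cite{pazy}.

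We remove the overall amplitude and phase by writing $\psi=\ell(\psi)\Phi$, where $\Phi=\phi+\xi$ and $\ell(\xi)=0$. Equation (1) becomes
\begin{equation}
\dot\xi=A\xi+G(\xi),\qquad G={\cal N}-\ell({\cal N})\Phi,\tag{15}
\end{equation}
with $\ell(G)=0$ and
\[
{\cal N}=\big[i\rho+i\kappa P+\tfrac12\Gamma_0(P-P_0)+\tfrac12(\Gamma-\Gamma_0)(P-1)\big]\Phi,
\qquad\rho=\lambda\frac{|\Phi|^2}{\|\Phi\|^2}.
\]

We estimate $G$ on the ball ${\cal B}=\{\ell(\xi)=0,\ \|\xi\|_X\le\delta\}$. There $\frac12\le\|\Phi\|\le2$, and $\|\Phi\|_6\le C\delta$ by (6). Sizes of functions are measured in $L^2$, and Lipschitz constants are taken with respect to $\|\cdot\|_Y$. Condition (3) reads $\lambda\delta^2\le\eta\eps$.

By H\"older's inequality and $|\partial_\rho P|\le1$, both $\rho\Phi$ and $(P-P_0)\Phi$ have size at most $C\lambda\delta^3\le C\eta\eps\delta$ and Lipschitz constant at most $C\lambda\delta^2\le C\eta\eps$. By (2), the same final bounds hold for $\kappa P\Phi$. Next, $\|(1-P_0)\phi_0\|\le\eta$ and $\|\Phi-\phi_0\|\le C\eta$. Thus $(P-1)\Phi$ has size at most $C\eta$ and Lipschitz constant at most $C$, and in particular $\langle P\rangle\ge\frac12$. The average $\langle W\rangle$ vanishes at $\xi=0$ and has Lipschitz constant at most $C\eps$. Hence $\Gamma-\Gamma_0$ has size at most $C\eps\delta$ and Lipschitz constant at most $C\eps$. Combining these facts with $\delta\le\eta$, we obtain on ${\cal B}$
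\begin{equation}
\|G\|\le C\eta\eps\delta,\qquad
\|G(\xi)-G(\xi')\|\le C\eta\eps\|\xi-\xi'\|_Y,\qquad
\|\partial_\lambda G\|\le C\delta^3 .\tag{16}
\end{equation}

The next step is to show that the solution stays in ${\cal B}$. For later use we allow $\lambda(t)$ to be any nondecreasing $C^1$ function with values in the range (3). As long as $\xi\in{\cal B}$, Eqs.~(13) and (16) give
\[
\|\xi(t)\|\le C(\|\xi(0)\|+\eta\delta).
\]
To control the $X$ norm, we apply (14) with $\beta=0$ to the difference quotient $\zeta=[\xi(t+\tau)-\xi(t)]/\tau$. The change of $G$ through $\xi$ plays the part of $g_2$. Its change through $\lambda$ plays the part of $g_1$, and
\[
\int\|g_1\|\,dt\le C\delta^3\sup\lambda\le C\eta\eps\delta .
\]
Letting $\tau\to0$ gives $\|\dot\xi(t)\|\le C(\|\xi(0)\|_X+\eta\delta)$. Since $A\xi=\dot\xi-G$, it follows that
\begin{equation}
\|\xi(t)\|_X\le C(\|\xi(0)\|_X+\eta\delta).\tag{17}
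\end{equation}
If $\|\xi(0)\|_X\le\sqrt\eta\,\delta$ and $\eta$ is small, the right side is below $\delta/2$. By continuity the solution never leaves ${\cal B}$. It therefore exists for all time and does not collapse.

Now hold $\lambda$ constant. Then $g_1=0$, and the same argument with $\beta=\eps/8$ gives
\begin{equation}
\|\dot\xi(t)\|\le Ce^{-\eps t/8}\|\dot\xi(0)\| \tag{18}
\end{equation}
for any solution that remains in ${\cal B}$. Writing ${\cal F}(\xi)=A\xi+G(\xi)$, we also have from (6) and (16)
\begin{equation}
\|\xi-\xi'\|_X\le C\big(\|\xi-\xi'\|+\|{\cal F}(\xi)-{\cal F}(\xi')\|\big),
\qquad\xi,\xi'\in{\cal B}.\tag{19}
\end{equation}
The solution starting from $\xi(0)=0$ converges in $L^2$ by (18), and then in $X$ by (19). Its limit $\xi_\lambda$ satisfies ${\cal F}(\xi_\lambda)=0$ and $\|\xi_\lambda\|_X\le C\eta\delta$.

For any other solution in ${\cal B}$, we apply (14) to $\xi-\xi_\lambda$ and note that
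\[
\|\dot\xi(0)\|=\|{\cal F}(\xi(0))-{\cal F}(\xi_\lambda)\|\le C\|\xi(0)-\xi_\lambda\|_X.
\]
Together with (18) and (19), this gives
\begin{equation}
\|\xi(t)-\xi_\lambda\|_X\le Ce^{-\eps t/8}\|\xi(0)-\xi_\lambda\|_X .\tag{20}
\end{equation}

Set $\psi_\lambda=(\phi+\xi_\lambda)/\|\phi+\xi_\lambda\|$. On the corresponding solution of (1), the amplitude $\ell(\psi)$ has constant logarithmic derivative and constant modulus, so the solution is $e^{-i\mu t}\psi_\lambda$ with $\mu$ real. Near $\phi$, the phase-invariant map $\psi\mapsto\psi/\ell(\psi)-\phi$ and the map $\xi\mapsto\Phi/\|\Phi\|$ are Lipschitz in $X$ with absolute constants. An initial state within distance $\eta\delta$ of $\psi_\lambda$ or of $\phi$ therefore has $\|\xi(0)\|_X\le C\eta\delta\le\sqrt\eta\,\delta$, and (20) becomes (4). This completes the proof.

With a uniform pump the laser can also be started from a small seed. Any nondecreasing $C^1$ filling schedule $N(t)$ is produced by the pump strength $\Gamma=\langle\gamma\rangle+\dot N/N$, and the normalised wave function then obeys (1) with $\lambda=\lambda(t)$. Take any initial shape in $X$ outside the hyperplane $\ell=0$. At $\lambda=0$ the solution is proportional to $e^{tA}\psi(0)$, which converges to $\ell(\psi(0))\phi$ in $X$ by (13). By continuous dependence on $\lambda$, a sufficiently small seed comes within distance $\eta\delta$ of $\phi$ after a finite waiting time. From then on, (17) allows the number to be raised monotonically, at any speed, to any value in the range (3). Once the filling stops, (20) gives convergence to $\psi_\lambda$.

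Since $D(\psi_\lambda,\phi_0)\le C\eta$, the steady state is mostly a standing wave, with kinetic energy close to $E_n/2$ per atom. It emits about $60\eps N$ atoms per unit time. The coupler thus stabilises the condensate by maintaining a large kinetic energy, as Ref.~\cite{hutchinson} anticipated, although this energy is not stored in a radial flow. Two features of the construction are unavoidable.

First, the kinetic energy must grow with $N$. Consider any steady state in $X$ with $\kappa=0$ and $|\Gamma P-\gamma|\le1$. Let $K=\frac12\|\nabla\psi\|^2$ and $V=\frac12\|r\psi\|^2$, and let ${\bf j}$ be its current. Pairing the stationary equation with $(\bfr\cdot\nabla+\frac32)\psi$ gives
\[
\Big|K-V-\tfrac34\lambda\int|\psi|^4\Big|
=\tfrac12\Big|\int(\Gamma P-\gamma)\,\bfr\cdot{\bf j}\Big|\le\tfrac12(K+V).
\]
Hence $V\le3K$ and $\lambda\int|\psi|^4\le2K$. At least half the atoms lie within $r\le2\sqrt V$, so $\int|\psi|^4\ge V^{-3/2}/C$. It follows that $\lambda\le CK^{5/2}$.

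Second, the sink cannot be purely localised. Suppose that $\gamma\to0$ and $P_0\to P_\infty\ge0$ at infinity, as for the Gaussian sink of Ref.~\cite{hutchinson}, and linearise (1) about any steady state in $X$. Apart from $H_0$ and constants, the linearised generator contains only coefficients that vanish at infinity and a bounded term of finite rank. These terms tend to zero on the normalised eigenstates $\chi_l\propto(x_1+ix_2)^le^{-r^2/2}$ of $H_0$ as $l\to\infty$. By Duhamel's formula, the norm of the evolved $\chi_l$ tends to $e^{\Gamma P_\infty t/2}\ge1$ at each fixed $t$. Uniform exponential damping is then impossible, and a uniform pump gives exponential growth. This is the mechanism of the rotational instability found in pumped polariton condensates \cite{keeling}, and a calculation of the breathing mode alone does not detect it.

To conclude, the pumped Gross-Pitaevskii equation with attractive interactions has no critical atom number once the shape of the output coupler may be chosen. A static sink of arbitrarily low rate supports exponentially stable condensates with $N|a|/d$ up to a constant times $\eps n^{2/3}$, for arbitrarily large $n$. The price is a condensate of half-width $\sqrt{2n}\,d$, a pump broader than this, and a sink resolved on the scale $d/\sqrt n$.

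The result is a statement about mean-field theory, without noise or inelastic collisions. The cloud acts as an external gain medium that is not in equilibrium with the condensate, and we have not used the Popov quasiparticle closure of Ref.~\cite{hutchinson}. We have not optimised the constant $\eta$, so we make no quantitative prediction for a particular experiment. It remains open whether the exponent $2/3$ can be improved, and whether a weak spherically symmetric sink can achieve unbounded $N$.

\end{document}
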